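\documentclass[12pt]{article}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{globaltheorem}{Theorem}
\renewcommand{\theglobaltheorem}{\Alph{globaltheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\witt}{\mathfrak{witt}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\del}{\partial}
\newcommand{\dbar}{\bar\partial}
\newcommand{\Eu}{\mathsf{Eu}}
\newcommand{\sfL}{\mathsf{L}}
\newcommand{\Sym}{\mathrm{S}}
\newcommand{\dLie}{\mathrm{d}}
\DeclareMathOperator{\ch}{ch}
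\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\diag}{diag}

\title{Two-dimensional Virasoro algebras from two cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Gui and Williams classifying central extensions of the dg Witt algebra in dimension two.
The two cycles used in the proof also give their local Grothendieck--Riemann--Roch formula, which comes down to the traces of three operators of rank at most one.
\end{abstract}

\section*{Introduction}

Up to scale, vector fields on the punctured formal disk have a single nontrivial central extension, the Virasoro algebra.
In dimension $d>1$ every vector field extends across the puncture, and the missing polar parts reappear in sheaf cohomology of degree $d-1$.
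For this reason Faonte, Hennion and Kapranov \cite{FHK} proposed the dg Lie algebra
\[
\witt_d\simeq \mathbb{R}\Gamma(\mathring D^d,\mathcal T)
\]
as the analogue of the Witt algebra.
Gui and Williams \cite{GW1} proved the following result, which settles the two-dimensional case of a conjecture of Kapranov.
The variable $\ch_k$ has degree $2k$.

\begin{globaltheorem}\label{thm:A}
For every $d\ge1$, the residue formula \eqref{eq:cocycle} defines a linear map
\[
\C[\ch_1,\ldots,\ch_d]_{2d+2}\longrightarrow \HH^2_{Lie}(\witt_d).
\]
It is an isomorphism for $d=1$ and $d=2$.
\end{globaltheorem}

They also identified the extension which arises from the action $\sfL\colon\witt_2\to\End\cJ_2$ on the dg algebra $\cJ_2$ of derived functions.
Let $P\in\cJ_2$ be the Bochner--Martinelli form.
Let $\ft$ be the Tate class, that is, the generator of $\HH^2_{Lie}(\End\cJ_2)$ with value $1$ on the cycle $z_1\wedge z_2\wedge P$ of multiplication operators.

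\begin{globaltheorem}\label{thm:B}
Under the isomorphism of theorem \ref{thm:A},
\[
\sfL^*\ft=\Td|_6=\tfrac1{48}\left(\ch_1^3-2\ch_1\ch_2\right).
\]
\end{globaltheorem}

Our purpose is to give short proofs of both theorems.
We use the Chern--Weil normalization of characteristic classes; remark \ref{rem:norm} compares it with the formulas of \cite{GW1}.

The difficulty in theorem \ref{thm:A} is the bound $\dim\HH^2_{Lie}(\witt_2)\le2$.
It depends on the Lie algebra $L_1$ of vector fields in the plane with vanishing $1$-jet.
In \cite{GW1} the bound is obtained from a case-by-case reduction of cycles, a calculation with highest weight vectors, and the count of defining relations of $L_1$, which is quoted from \cite{Fuks} (see also \cite{FF}).
We replace all three by a standard induction argument and lemma \ref{lem:key}, which we prove from scratch.
The point is that a cocycle on $L_1$ is determined by its values when one argument is a quadratic vector field.
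The Clebsch--Gordan rule then leaves very few candidates, and the single relation $[z_1^2\del_1,z_2^2\del_2]=0$ removes the unwanted ones.

The other steps also become shorter.
The cocycles are residues of Chern--Simons forms, so cyclic homology is not needed.
Their independence is detected by two cycles with leading terms
\[
P\del_1\wedge z_1^2\del_1\wedge z_1^2z_2\del_1
\qquad\text{and}\qquad
P\del_1\wedge z_1^3\del_1\wedge z_2^2\del_2 .
\]
Theorem \ref{thm:B} amounts to saying that $\ft$ takes the values $0$ and $1$ on these cycles, which we check directly.
This avoids the homology of differential operators, the trace on the Weyl algebra and the Feynman expansion used in \cite{GW1}.

From \cite{GW1} we keep the spectral sequence behind \eqref{eq:bound}, the strategy of pairing with cycles, and the second cycle above.
The sequel \cite{GW2} treats $d>2$ by means of the diagonal filtration; we do not reprove those results.
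Our lemma \ref{lem:cycle} is the two-dimensional case of its descent argument.
The passage from tensor modules to the homology of $L_1$ is classical \cite{Fuks}, and so is the construction of cocycles from the Jacobian by Chern--Weil theory \cite{Bott}.
Apart from the cohomology of the punctured disk and the definition of $\ft$, we use only textbook facts.

\section{The dg Witt algebra}\label{s:witt}

In this section we fix the model and reduce to polynomial coefficients.

\subsection{The Jouanolou model}

Let $\cJ_d^{poly}$ be the commutative dg algebra generated by $z_i,x_i$ in degree zero and $\dbar x_i$ in degree one, for $1\le i\le d$, subject to
\[
\textstyle\sum_i z_ix_i=1,\qquad \sum_i z_i\,\dbar x_i=0,\qquad \dbar z_i=0 .
\]
Put $\cO=\C[[z_1,\ldots,z_d]]$ and $\cJ_d=\cO\otimes_{\C[z]}\cJ_d^{poly}$.
The rule $\del_ix_j=-x_ix_j$ extends the operators $\del_i=\del/\del z_i$ to derivations which commute with each other and with $\dbar$.
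The dg Lie algebra $\witt_d$ consists of the derivations $T=\sum_iT^i\del_i$ with $T^i\in\cJ_d$, and $\witt_d^{poly}$ is defined likewise.
By \emph{weight} we mean the eigenvalue of $\Eu=\sum_iz_i\del_i$.
Thus $z_i$ has weight $1$, while $x_i$, $\dbar x_i$ and $\del_i$ have weight $-1$.

We use the following facts from \cite[\S1]{FHK}.
One has $\cJ_1=\C(\!(z)\!)$.
For $d\ge2$ the cohomology of $\cJ_d$ is $\cO$ in degree zero, and in degree $d-1$ it is the free $\C[\del_1,\ldots,\del_d]$-module on the class of the Bochner--Martinelli form $P$.
It vanishes in all other degrees.
The same holds for $\cJ_d^{poly}$, with $\C[z]$ in place of $\cO$.
Let $\Omega=\cJ_d[dz_1,\ldots,dz_d]$, with $dz_i$ of degree one, and let $\del=\sum_idz_i\,\del_i$.
The residue is a functional
\[
\Res\colon\Omega\to\C,\qquad \Res(P\,dz_1\cdots dz_d)=1,
\]
which is supported on $\cJ_d^{d-1}dz_1\cdots dz_d$ and vanishes on the images of $\del$ and $\dbar$.
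For $d=1$ we take $P=1/z$.

\subsection{Continuous cohomology}

Write $C_\bullet(\fg)=\Sym(\fg[1])$ for the Chevalley--Eilenberg chains of a dg Lie algebra $\fg$.
The differential is $\dbar+\dLie$, where $\dLie$ comes from the bracket.
A product of $k$ elements whose degrees add up to $j$ has homological degree $k-j$, and the homology is denoted $\HH_\bullet(\fg)$.
As usual in Gelfand--Fuks theory, $\HH^\bullet_{Lie}(\witt_d)$ is computed with continuous cochains.
These are the functionals on $C_\bullet(\witt_d)$ whose multilinear components are adically continuous on every finitely generated $\cO$-submodule $M\subset\witt_d$.

\begin{lemma}\label{lem:poly}
Restriction gives $\HH^n_{Lie}(\witt_d)\cong\HH_n(\witt_d^{poly})^*$, and both sides are computed by cochains of weight zero.
\end{lemma}

\begin{proof}
It is enough to consider submodules $M$ with homogeneous generators.
The weights in such an $M$ are bounded below, and a multilinear form on $M$ is continuous exactly when it vanishes once an argument involves only sufficiently large weights.
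So the weight zero cochains of $\witt_d^{poly}$ extend uniquely to continuous cochains, and a continuous multilinear form has finitely many weight components on each $M$.
Both cochain complexes are therefore the direct sum of the same weight zero part and a subcomplex on which $\Eu$ acts invertibly.
The latter is acyclic by Cartan's formula.
\end{proof}

\subsection{Dimension two}

For $d=2$ the module $\cJ_2^1$ is free over $\cJ_2^0$ on $P=x_1\dbar x_2-x_2\dbar x_1$, and
\begin{equation}\label{eq:dbarx}
\dbar x_1=-z_2P,\qquad \dbar x_2=z_1P .
\end{equation}
From now on $\fg=\witt_2^{poly}$.
Its zeroth cohomology is the Lie algebra $W=\bigoplus_{k\ge-1}W_k$ of polynomial vector fields, graded by weight.
Put $L_j=\bigoplus_{k\ge j}W_k$.

Let $U$ be the span of $z_1,z_2$, so that $W_0=\gl(U)=\gl_2$.
The irreducible representations of $GL_2$ are
\[
E_{a,b}=\Sym^aU\otimes(\det U)^b,\qquad a\ge0,\quad b\in\mathbb Z,
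\]
and we set $E_{a,b}=0$ for $a<0$.
The weight of $E_{a,b}$ is $a+2b$.
The Clebsch--Gordan rule reads
\begin{equation}\label{eq:CG}
E_{a,b}\otimes\Sym^kU\cong\bigoplus_{i=0}^{\min(a,k)}E_{a+k-2i,\,b+i}.
\end{equation}
Since $U^*=E_{1,-1}$, it gives
\begin{equation}\label{eq:Wk}
W_k=\Sym^{k+1}U\otimes U^*\cong E_{k+2,-1}\oplus E_{k,0},
\end{equation}
where the first summand is the kernel of the divergence.

The $W$-module $\cP=H^1(\fg)$ is free over $\C[\del_1,\del_2]$ on the classes of $P\del_1$ and $P\del_2$.
Their span $\cP_0$ has weight $-3$, the largest weight in $\cP$, so $L_1$ kills $\cP_0$.
By \eqref{eq:dbarx} we have $z_i[P]=0$, and hence $z_i\del_j[P]=-\delta_{ij}[P]$.
Thus $[P]$ spans a copy of $\det U^*$, and the Poincar\'e--Birkhoff--Witt theorem gives
\begin{equation}\label{eq:induced}
\cP\cong\Ind_{L_0}^W\cP_0,\qquad \cP_0\cong\det U^*\otimes U^*=E_{1,1}^* .
\end{equation}

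\section{Characteristic cocycles}\label{s:chern}

In this section we construct the map of theorem \ref{thm:A} for all $d$ and treat the case $d=1$.

\subsection{Residues of Chern--Simons forms}

Setting $\ch_k(A)=\tr(A^k)/k!$ identifies $\C[\ch_1,\ldots,\ch_d]_{2d+2}$ with the space of invariant polynomials $\Phi$ of degree $d+1$ on $\gl_d$.
Let $\widetilde\Phi(A_0,\ldots,A_d)$ be the coefficient of $t_0\cdots t_d$ in $\Phi(\sum_it_iA_i)$.
For $T\in\witt_d$ put $\theta(T)=-JT$, where $(JT)^i_j=\del_jT^i$ is the Jacobian matrix.

\begin{proposition}\label{prop:cocycle}
The formula
\begin{equation}\label{eq:cocycle}
c_\Phi(T_0,\ldots,T_d)=\Res\widetilde\Phi\bigl(\theta(T_0),\del\theta(T_1),\ldots,\del\theta(T_d)\bigr)
\end{equation}
defines a continuous cocycle of total degree two on $\witt_d$.
Koszul signs are understood, normalized so that none appears when $T_1,\ldots,T_d$ have degree zero.
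\end{proposition}

\begin{proof}
The algebra $\witt_d$ acts on $\Omega$ by the Lie derivatives $[\iota_T,\del]$.
The cochains of $\witt_d$ with values in $\Omega$ form a commutative dg algebra $\mathcal A$ with differential $D=\delta+\del$, where $\delta$ is the Chevalley--Eilenberg differential, including $\dbar$.
The Lie derivative of a multiple of $dz_1\cdots dz_d$ is $\del$-exact.
Hence $\Res$ is a chain map of degree $1-2d$ from $\mathcal A$ to cochains with trivial coefficients.

View $\theta$ as a matrix with entries in $\mathcal A^1$.
If vector fields are written as columns, the adjoint action of $T$ is $T+\theta(T)$, where the first term acts entrywise.
Both the adjoint action and the entrywise action are dg representations, so $\delta\theta+\theta^2=0$.
The curvature of $t\theta$ is therefore
\[
R_t=tD\theta+t^2\theta^2=t\,\del\theta+(t^2-t)\theta^2 .
\]
The transgression formula \cite{CS}, valid in any commutative dg algebra over $\C$, states that
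\[
D\,\mathrm{CS}=\Phi(R_1),\qquad\text{where}\quad
\mathrm{CS}=\frac1{d!}\int_0^1\widetilde\Phi(\theta,R_t,\ldots,R_t)\,dt\in\mathcal A^{2d+1}.
\]
Here $\Phi(R_1)=\Phi(\del\theta)=0$, because each term has $d+1$ factors $dz_i$.
So $\Res\mathrm{CS}$ is a cocycle of degree two.
Only terms with $d$ factors $dz_i$ contribute to the residue, whence
\[
\Res\mathrm{CS}=\frac1{(d+1)!}\Res\widetilde\Phi(\theta,\del\theta,\ldots,\del\theta).
\]
Evaluation on $T_0,\ldots,T_d$ produces $(d+1)!$ terms.
They are all equal, by the symmetry of $\widetilde\Phi$ and integration by parts.
This gives \eqref{eq:cocycle}, up to an overall sign which depends only on $d$.
Continuity is clear from the formula.
\end{proof}

The map of theorem \ref{thm:A} is $\Phi\mapsto[c_\Phi]$.

\begin{remark}\label{rem:norm}
For $d=2$, the representatives displayed in \cite[\S2.3]{GW1} are
\[
c'=\Res(\tr JT_0\;\del\tr JT_1\;\del\tr JT_2)
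\]
and the signed average $c''$ of $\Res\bigl(\tr JT_0\,\tr(\del JT_1\,\del JT_2)\bigr)$ over the orderings of the arguments.
One has $c_{\ch_1^3}=-6c'$ and $c_{\ch_1\ch_2}=-3c''$.
These factors do not affect theorem \ref{thm:A}, but the coefficients in theorem \ref{thm:B} require the scaling \eqref{eq:cocycle}.
In terms of $c'$ and $c''$, that theorem reads $\sfL^*\ft=\frac18[c''-c']$.
\end{remark}

\subsection{Dimension one}

We recall the classical argument.
Let $e_n=z^{n+1}\del_z$.
A cocycle $c$ of weight zero is determined by the numbers $a_n=c(e_n,e_{-n})$ with $n\ge1$.
The cocycle identity for $e_1,e_n,e_{-n-1}$ reads
\[
(n-1)a_{n+1}=(n+2)a_n-(2n+1)a_1,
\]
so $a_1$ and $a_2$ determine $c$.
The coboundaries are the multiples of $a_n=n$, while $c_{\ch_1^2}$ has $a_n=2(n^3-n)$.
Together with lemma \ref{lem:poly}, this proves theorem \ref{thm:A} for $d=1$.

\section{Central extensions of $\witt_2$}\label{s:main}

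An invariant cubic polynomial on $\gl_2$ is given by two arbitrary coefficients $\lambda_1,\lambda_2$, through
\[
\Phi(\diag(s,t))=\lambda_1(s^3+t^3)+\lambda_2(s^2t+st^2).
\]
By lemma \ref{lem:poly}, the case $d=2$ of theorem \ref{thm:A} follows from the next statement.

\begin{theorem}\label{thm:main}
Let $\fg=\witt_2^{poly}$.
\begin{itemize}
\item[(1)] There are $2$-cycles $\gamma_1,\gamma_2$ of $\fg$ such that $c_\Phi(\gamma_i)=24\lambda_i$ for all $\Phi$.
\item[(2)] One has $\dim\HH_2(\fg)\le2$.
\end{itemize}
In particular, the classes of $\gamma_1$ and $\gamma_2$ form a basis of $\HH_2(\fg)$.
\end{theorem}

\subsection{Two cycles}

\begin{lemma}\label{lem:cycle}
If $X,Y\in L_1$ commute, there is a cycle
\[
\gamma(X,Y)=P\del_1\wedge X\wedge Y+\eta\qquad\text{with}\quad\eta\in\wedge^2\fg^0 .
\]
\end{lemma}

\begin{proof}
Put $Z=P\del_1$.
Since $L_1$ kills $\cP_0$, we can write $[X,Z]=\dbar A$ and $[Y,Z]=\dbar B$ with $A,B\in\fg^0$.
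Let $\eta_0=A\wedge Y-B\wedge X$.
Then
\[
(\dbar+\dLie)(Z\wedge X\wedge Y)=\pm\dbar\eta_0,\qquad \dLie\eta_0=\pm([X,B]-[Y,A]).
\]
The element $\dLie\eta_0$ lies in $W$, because $\dbar$ sends it to $\pm[[X,Y],Z]=0$.
As $W=[\del_1,W]$, there is $\eta_1\in\wedge^2W$ with $\dLie\eta_1=\dLie\eta_0$.
Take $\eta=\pm(\eta_0-\eta_1)$ with the appropriate sign.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}(1)]
Set
\[
\gamma_1=\gamma(z_1^2\del_1,\;z_1^2z_2\del_1),\qquad
\gamma_2=\gamma(z_1^3\del_1,\;z_2^2\del_2).
\]
The cochain $c_\Phi$ is trilinear, so it vanishes on $\eta$.
The Jacobians of the fields in the leading terms are upper triangular, and on such matrices $\Phi$ depends only on the diagonal entries.
Since $\Res(z_1\del_1(P)\,dz_1dz_2)=-1$, we obtain
\begin{align*}
c_\Phi(\gamma_1)&=-6\lambda_1\Res\bigl(\del_1(P)\;\del(2z_1)\;\del(2z_1z_2)\bigr)=24\lambda_1,\\
c_\Phi(\gamma_2)&=-2\lambda_2\Res\bigl(\del_1(P)\;\del(3z_1^2)\;\del(2z_2)\bigr)=24\lambda_2 .\qedhere
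\end{align*}
\end{proof}

\subsection{Second homology of $L_1$}

Let $m_{a,b}$ be the multiplicity of $E_{a,b}$ in $H_2(L_1)$.

\begin{lemma}\label{lem:key}
One has $m_{1,1}\le2$, and $m_{a,b}=0$ whenever $b\ge2$.
\end{lemma}

\begin{proof}
We first note that $W_1$ generates $L_1$.
Indeed, for $k\ge1$ the submodule $[W_1,W_k]$ of $W_{k+1}$ contains
\[
[z_1^2\del_1,z_1^{k+1}\del_2]=(k+1)z_1^{k+2}\del_2
\qquad\text{and}\qquad
[z_2^2\del_2,z_1^{k+1}\del_2]=-2z_1^{k+1}z_2\del_2 .
\]
The first field is divergence free and the second is not, so $[W_1,W_k]=W_{k+1}$ by \eqref{eq:Wk}.

Let $E=E_{a,b}$ be one of the modules in the statement, and let $n=a+2b\ge3$ be its weight.
By complete reducibility, $m_{a,b}$ is at most the dimension of the space of $GL_2$-equivariant maps $c\colon\wedge^2L_1\to E$ which satisfy the cocycle identity
\begin{equation}\label{eq:identity}
c([X,Y],T)=c(X,[Y,T])-c(Y,[X,T]).
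\end{equation}
This identity shows that the elements $X$ with $c(X,-)=0$ form a subalgebra.
Since $W_1$ generates $L_1$ and $c$ preserves weight, $c$ is determined by its restriction to $W_1\otimes W_{n-1}$.
The restriction lies in
\[
\mathcal B=\Hom_{GL_2}(W_1\otimes W_{n-1},E)
=\Hom_{GL_2}(\Sym^2U\otimes\Sym^nU,\;E\otimes U\otimes U).
\]
By \eqref{eq:CG},
\begin{align*}
\Sym^2U\otimes\Sym^nU&\cong E_{n+2,0}\oplus E_{n,1}\oplus E_{n-2,2},\\
E\otimes U\otimes U&\subseteq E_{a+2,b}\oplus E_{a,b+1}^{\oplus2}\oplus E_{a-2,b+2}.
\end{align*}
Comparing second indices, we see that $\dim\mathcal B\le3$ if $b=1$, that $\dim\mathcal B\le1$ if $b=2$, and that $\mathcal B=0$ if $b\ge3$.
It remains to find, for $b=1$ and $b=2$, one element of $\mathcal B$ which is not the restriction of a cocycle.

Write $f_i=\del_if$ for a polynomial $f$.
The transvectants
\[
(f,g)_1=f_1g_2-f_2g_1,\qquad (f,g)_2=f_{11}g_{22}-2f_{12}g_{12}+f_{22}g_{11}
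\]
are equivariant maps $(-,-)_b\colon\Sym^kU\otimes\Sym^lU\to E_{k+l-2b,\,b}$.
Hence
\[
\beta(X,T)=\sum_i\bigl(X^i,\;\del_i\Div T\bigr)_b
\]
is an element of $\mathcal B$.
We test \eqref{eq:identity} on
\[
X=z_1^2\del_1,\qquad Y=z_2^2\del_2,\qquad T=u_2\del_1-u_1\del_2\in W_{n-2},
\quad\text{where } u=z_1^{n-b}z_2^b .
\]
The left side is zero because $X$ and $Y$ commute.
As $\Div T=0$, we have $\Div[Y,T]=-T(2z_2)=2u_1$ and $\Div[X,T]=-T(2z_1)=-2u_2$.
So the right side, computed with $\beta$, is
\[
2(z_1^2,u_{11})_b+2(z_2^2,u_{22})_b=
\begin{cases}
8z_1,& b=1,\ n=3,\\
16(n-2)(n-3)\,z_1^{n-4},& b=2,\ n\ge4 .
\end{cases}
\]
This is nonzero, so $\beta$ does not extend to a cocycle.
\end{proof}

\subsection{The upper bound}

\begin{proof}[Proof of theorem \ref{thm:main}(2)]
Filter $C_\bullet(\fg)$ by the number of factors.
The filtration is exhaustive and bounded below, so its spectral sequence converges.
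The first page is $\bigoplus_{p,q}\wedge^qW\otimes\Sym^p\cP$, where $q$ is the homological degree, with the Chevalley--Eilenberg differential of $W$.
Therefore
\begin{equation}\label{eq:bound}
\dim\HH_2(\fg)\le\sum_{p\ge0}\dim H_2(W;\Sym^p\cP).
\end{equation}

The term $p=0$ vanishes.
Indeed, $W_0$ acts semisimply on chains and trivially on homology, so invariant chains compute $H_2(W)$.
By \eqref{eq:Wk}, the only invariant in the weight zero part $(W_{-1}\otimes W_1)\oplus\wedge^2W_0$ is, up to scale, $\sum_i\del_i\wedge z_i\Eu$.
Its boundary is $\pm3\Eu\neq0$.

For the other terms, regard $E_{a,b}^*$ as a module over $L_0$ on which $L_1$ acts by zero.
We claim that
\begin{equation}\label{eq:HS}
\dim H_2(L_0;E_{a,b}^*)=m_{a,b}\qquad\text{for } b\ge1 .
\end{equation}
The Hochschild--Serre spectral sequence \cite{HS} of the ideal $L_1\subset L_0$ has second page $H_i(\gl_2;H_j(L_1)\otimes E_{a,b}^*)$.
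A nontrivial irreducible finite-dimensional $\gl_2$-module has no homology, and by \eqref{eq:Wk} the module $E_{a,b}$ occurs in neither $\C$ nor $L_1$.
So the rows $j=0,1$ vanish, and $H_2(L_0;E_{a,b}^*)$ is the space of $\gl_2$-coinvariants of $H_2(L_1)\otimes E_{a,b}^*$.
This proves \eqref{eq:HS}.

Now let $p\ge1$ and $N=\cP_0\otimes\cP^{\otimes(p-1)}$.
By \eqref{eq:induced} and the tensor identity, $\cP^{\otimes p}\cong\Ind_{L_0}^WN$.
Shapiro's lemma then gives
\[
H_2(W;\cP^{\otimes p})\cong H_2(L_0;N).
\]
For $p=1$ we have $N=E_{1,1}^*$, so this space has dimension $m_{1,1}\le2$ by lemma \ref{lem:key}.

For $p\ge2$, the module $N$ is the union of the finite-dimensional $L_0$-submodules $N_{\ge w}$ spanned by the elements of weight at least $w$.
On each quotient $N_{\ge w}/N_{\ge w+1}$ the algebra $L_1$ acts by zero.
As a $GL_2$-module $\cP$ is $\Sym(U^*)\otimes U^*\otimes\det U^*$, so by \eqref{eq:CG} these quotients are sums of modules $E_{a,b}^*$ with $b\ge p$.
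Their second homology vanishes by \eqref{eq:HS} and lemma \ref{lem:key}.
The long exact sequences and passage to the union give $H_2(L_0;N)=0$.
Since $\Sym^p\cP$ is a direct summand of $\cP^{\otimes p}$, the terms of \eqref{eq:bound} with $p\ge2$ vanish.
\end{proof}

This finishes the proof of theorem \ref{thm:A}.

\section{The local Riemann--Roch formula}\label{s:grr}

By theorem \ref{thm:main}, the class $\sfL^*\ft$ is determined by its values on $\gamma_1$ and $\gamma_2$.
We write down a representative of $\ft$ and compute these two numbers.

\subsection{A cocycle for the Tate class}

The dg algebra $\End\cJ_2$ consists of the continuous operators, that is, those which map each finitely generated $\cO$-submodule continuously into another one.
Identify the cohomology of $\cJ_2$ with the subcomplex
\[
H=H^0\oplus H^1=\cO\oplus\C[\del_1,\del_2]P,
\]
in which $H^0$ is linearly compact and $H^1$ is discrete.

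Choose a complement $K$ to $\C[z]$ in $(\cJ_2^{poly})^0$ which is graded by weight.
Then $(\cJ_2^{poly})^1=H^1\oplus\dbar K$.
Let $\pi$ be the projection onto $\C[z]\oplus H^1$ along $K\oplus\dbar K$.
Let $h$ be the inverse of $\dbar\colon K\to\dbar K$, extended by zero on the other summands.
Thus
\[
1-\pi=\dbar h+h\dbar,\qquad h^2=h\pi=\pi h=0 .
\]

Both $\pi$ and $h$ extend continuously to $\cJ_2$.
As they preserve weight, it suffices to check that they send a finitely generated graded $\C[z]$-module $M$ into another one.
This is clear in degree zero.
In degree one, $\pi M$ is finite-dimensional because the weights in $M$ are bounded below.
Since $\C[z]$ is Noetherian, $(1-\pi)M$ then generates a finitely generated module of exact elements.
This module lies in $\dbar M'$ for some finitely generated $M'$, and $hM\subset M'+\C[z]$.

A continuous operator $B\colon H^0\to H^1$ has finite rank.
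Tate's cocycle \cite{Tate} on $\End H$, for the lattice $H^0$, is the graded antisymmetric form given by
\[
\tau(A,B)=\tr_{\cO}(AB)\qquad\text{for } \deg A=-1,\ \deg B=1 .
\]
It vanishes unless the degrees of its two arguments are $-1$ and $1$.
The cocycle identity reduces to $\tr_\cO[C,AB]=0$ for $C$ of degree zero.

We transport $\tau$ to $\cJ_2$ with the homological perturbation lemma \cite{Crainic}.
It states that if $\dbar+\xi$ is a formal perturbation of $\dbar$ with square zero, then the operator $\pi\xi(1+h\xi)^{-1}$ on $H$ has square zero.
Applied to the universal Maurer--Cartan element, this says that
\[
F_k(T_1,\ldots,T_k)=\sum_{\sigma\in S_k}\pm\,\pi\,T_{\sigma(1)}\,h\,T_{\sigma(2)}\cdots h\,T_{\sigma(k)}\big|_H
\]
are the components of an $L_\infty$-morphism $F\colon\End\cJ_2\to\End H$.
So $F^*\tau$ is a cocycle of degree two on $\End\cJ_2$.
Its $k$-linear component is the signed sum of the terms $\tau(F_i,F_{k-i})$ over all ways to divide the arguments into two nonempty sets.
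Its restriction to $\witt_2$ is continuous, since a finite rank operator on $\cO$ which strictly raises the order of vanishing has trace zero.

Let $Z$ be an operator of degree one, let $X,Y$ have degree zero, and let $\eta\in\wedge^2\End^0\cJ_2$.
The map $F_k$ has degree $1-k$, and $\tau$ vanishes on operators of degree zero.
Hence the only term which contributes to the value of $F^*\tau$ on $Z\wedge X\wedge Y+\eta$ is $\tau(F_2(X,Y),F_1(Z))$.
That is,
\begin{equation}\label{eq:tate}
F^*\tau(Z\wedge X\wedge Y+\eta)=\epsilon\,\tr_\cO\bigl(\pi(YhX-XhY)\pi Z\bigr),
\end{equation}
where $\epsilon=\pm1$ depends only on sign conventions.

\subsection{Three traces}

For operators $X,Y$ of degree zero put
\[
\langle X,Y\rangle=\pi(YhX-XhY)(P)\in\cO .
\]

\begin{lemma}\label{lem:three}
One has
\[
\langle z_1,z_2\rangle=1,\qquad
\langle z_1^2\del_1,\,z_1^2z_2\del_1\rangle=0,\qquad
\langle z_1^3\del_1,\,z_2^2\del_2\rangle=z_1 .
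\]
\end{lemma}

\begin{proof}
In each case $X$ and $Y$ commute with each other and with $\dbar$.
The elements $X(P)$ and $Y(P)$ have weight $-1$ or $0$, so they are exact, with primitives $hX(P)$ and $hY(P)$.
A primitive of weight $-1$ is unique, and one of weight $0$ is unique up to a constant.
Weight $0$ occurs only when $X$ and $Y$ are vector fields, which kill constants.
Therefore
\[
\langle X,Y\rangle=\pi(Yf-Xg)
\]
for any homogeneous $f,g\in\cJ_2^{poly}$ with $\dbar f=X(P)$ and $\dbar g=Y(P)$.

The algebra $\cJ_2^{poly}$ embeds in its localization at $z_1z_2$.
There, by \eqref{eq:dbarx}, the form $P$ has the two primitives
\[
\alpha_1=\frac{x_2}{z_1},\qquad \alpha_2=-\frac{x_1}{z_2},
\qquad\text{with}\quad \alpha_1-\alpha_2=\frac1{z_1z_2}.
\]
For the second pair, $f=X\alpha_1$ and $g=Y\alpha_1$ have no poles, and $Yf-Xg=[Y,X]\alpha_1=0$.
For the first and third pairs, $f=X\alpha_1$ and $g=Y\alpha_2$ have no poles, and
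\[
Yf-Xg=XY\Bigl(\frac1{z_1z_2}\Bigr).
\]
This equals $1$ for the first pair and $z_1$ for the third.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:B}]
By \eqref{eq:dbarx}, $\pi(\varphi P)=\varphi(0)P$ for $\varphi\in\cO$.
When $Z$ is multiplication by $P$, the operator in \eqref{eq:tate} is therefore $\varphi\mapsto\varphi(0)\langle X,Y\rangle$, with trace $\langle X,Y\rangle(0)$.
By lemma \ref{lem:three}, the cocycle $\epsilon F^*\tau$ takes the value $1$ on $P\wedge z_1\wedge z_2=z_1\wedge z_2\wedge P$.
So it represents $\ft$.

When $Z=P\del_1$, the operator in \eqref{eq:tate} is $\varphi\mapsto(\del_1\varphi)(0)\langle X,Y\rangle$, with trace $(\del_1\langle X,Y\rangle)(0)$.
Lemma \ref{lem:three} now gives
\[
(\sfL^*\ft)(\gamma_1)=0,\qquad(\sfL^*\ft)(\gamma_2)=1 .
\]
By theorem \ref{thm:main}, $\sfL^*\ft=[c_\Phi]$ with $\lambda_1=0$ and $\lambda_2=1/24$.
In other words,
\[
\Phi(\diag(s,t))=\frac{s^2t+st^2}{24}=\frac{(s+t)^3-(s+t)(s^2+t^2)}{48}.
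\]
The middle expression is the cubic part of the Todd series $\frac{s}{1-e^{-s}}\cdot\frac{t}{1-e^{-t}}$, and the last one is $\frac1{48}(\ch_1^3-2\ch_1\ch_2)$.
\end{proof}

\end{document}
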